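\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\mouf}{\mathbb{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{char}
\numberwithin{equation}{section}

\begin{document}

\title{Moufang sets contained in Moufang planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The absolute flags of a polarity of an octonion plane form a Moufang set as soon as there are at least three of them, and Callens and De Medts have identified the four types that occur. We remove the polarity from the hypotheses, and we determine all Moufang sets of flags with unipotent root groups in an arbitrary Moufang plane.

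Unless its points are collinear or its lines are concurrent, such a set determines a unique polarity of the subplane that it generates. In characteristic different from two, it consists of all absolute flags of this polarity. In characteristic two it can be smaller, and we describe all possibilities explicitly. The Moufang sets that generate an octonion plane and belong to its standard polarity then fall into three families, of types $D_4$, $C_4$ and $F_4$. The first family contains Moufang sets of trialitarian groups of type $^3\!D_{4,1}^9$ and $^6\!D_{4,1}^9$, which cannot be obtained from the plane by taking fixed flags.
\end{abstract}

\section{Introduction}

Moufang sets are the buildings of rank one in the sense of Jacques Tits, and every simple algebraic group of relative rank one acts on such a set. A good way to get hold of the exceptional examples is to place them inside a geometry of higher rank, where coordinates are available.

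For the projective plane over an octonion division algebra, this has been done by means of polarities. These were studied by F.~D.~Veldkamp \cite{Ve} and by N.~Knarr and M.~Stroppel \cite{KS1,KS2}. T.~De Medts and H.~Van Maldeghem \cite{DV} obtained the Moufang sets of type $F_4$ from the standard polarity. E.~Callens and T.~De Medts \cite{CD} then treated all polarities with at least three absolute points. They found
\begin{compactenum}[(I)]
\item Moufang sets of type $F_4$;
\item Moufang sets of type $^2\!E^{29}_{6,1}$;
\item hermitian Moufang sets of type $C_4$, in characteristic different from two;
\item projective Moufang sets over a $5$-dimensional space, in characteristic two.
\end{compactenum}
Later work has produced descriptions of further exceptional Moufang sets, by structurable algebras in characteristic different from two and three \cite{BDS} and by Galois involutions of Tits quadrangles \cite{MW}. The passage from a polarity to a Moufang set has become a special case of descent in buildings \cite{MPW}.

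In this paper we ask for \emph{all} Moufang sets in the plane, without assuming that a polarity or a descent group is given. We allow every Moufang plane, so the coordinates may also come from an arbitrary skew field. We call a set $X$ of at least three pairwise opposite flags a \emph{Moufang subset} if, for each $f\in X$, the stabilizer of $X$ in the unipotent radical of $f$ is transitive on $X\setminus\{f\}$. The answer is as follows.
\begin{compactenum}[(1)]
\item If the points of $X$ are collinear, or its lines are concurrent, then $X$ is a projective Moufang set over an inversion-closed subgroup of the coordinate ring (Proposition~\ref{pr:deg}). Type IV belongs here.
\item Otherwise, the subplane $\PP(B)$ generated by $X$ has a unique polarity for which all flags of $X$ are absolute. In characteristic different from two, $X$ is the set of all its absolute flags (Theorem~\ref{th:main}). If $B$ is not associative, this gives exactly the types I, II and III.
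\item In characteristic two, $X$ is hermitian if $B$ is associative (Theorem~\ref{th:herm}). If $B$ is not associative, then either $X$ is of type II, or the polarity is standard and $X$ belongs to one of three explicit families, of types $D_4$, $C_4$ and $F_4$ (Theorems~\ref{th:oct} and~\ref{th:type}).
\end{compactenum}
In particular, we obtain all Moufang subsets of the Moufang sets in \cite{CD}. The family of type $D_4$ contains trialitarian examples (Example~\ref{ex:tri}); they are given by the same two formulas as the Moufang sets of type $F_4$. We also show that the hypothesis can be weakened: it suffices that $X$ admits all translations (Theorem~\ref{th:trans}). This is in the spirit of Tits' study of ovoids with translations \cite{Ti}.

The closest earlier work without a polarity that we know of concerns rank one groups acting quadratically or cubically on a module, by F.~G.~Timmesfeld and by M.~Gr\"uninger; see \cite{Gr}. Those results identify abstract groups, and they apply to the groups in (2) and (3) when the plane is desarguesian. They do not construct a polarity, and an octonion plane has no underlying module of this kind. Our Theorem~\ref{th:herm} overlaps with them as far as the abstract type is concerned. The third family in (3) should be compared with the Moufang sets of mixed type $F_4$ constructed in \cite{CD2}.

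We first set up coordinates for the flags of a Moufang plane, and we describe the projective and the polar examples. Next we construct the polarity and draw some consequences. The last section contains the classification in characteristic two.

\section{Moufang planes}

Let $A$ be an alternative division ring, i.e.\@ a skew field or an octonion division algebra. Any two elements of $A$ lie in an associative division subring. We will freely use this, the rules $(xy)y^{-1}=x=y^{-1}(yx)$, and the Moufang identities
\[ (zx)(yz)=z(xy)z, \qquad x(zyz)=((xz)y)z. \]

We use the coordinates of \cite{DV,CD}. The plane $\PP(A)$ has points $(a,b)$, $(m)$, $(\infty)$ and lines $[m,n]$, $[a]$, $[\infty]$. The point $(a,b)$ is on $[a]$, and it is on $[m,n]$ if and only if $ma+b=n$. The point $(m)$ is on $[m,n]$ and on $[\infty]$, and $(\infty)$ is on $[a]$ and on $[\infty]$. Every Moufang plane has this form, and every quadrangle can be taken as the frame $(\infty),(0),(0,0),(1,-1)$. The subplanes containing the frame are the planes $\PP(B)$ with $B$ a division subring of $A$.

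Flags $(p,\ell)$ and $(p',\ell')$ are \emph{opposite} if $p$ is not on $\ell'$ and $p'$ is not on $\ell$. The \emph{unipotent radical} $U_f$ of $f=(p,\ell)$ is generated by the elations with center $p$ and the elations with axis $\ell$. It acts sharply transitively on the flags opposite $f$. We write $\infty$ for the flag $((\infty),[\infty])$ and $0$ for the flag $((0,0),[0,0])$.

It will be convenient to treat the point and the line of a flag simultaneously. Let $R=A\times A^{\mathrm{op}}$, with product and involution
\[ (a,c)(a',c')=(aa',c'c), \qquad (a,c)^*=(c,a). \]
For $x=(a,c)$ and $y=(b,d)$, we let $(x,y)$ stand for the pair $((a,b),[c,-d])$. The flags opposite $\infty$ then form the set
\[ U=\{(x,y)\in R\times R\mid x^*x+y+y^*=0\}. \]
We identify $(x,y)\in U$ with the element of $U_\infty$ that maps $0$ to it; this element acts on points by $(a',b')\mapsto(a'+a,\,b'+b-ca')$. In additive notation, the (non-abelian) group law becomes
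\begin{equation}\label{eq:add}
(x,y)+(x',y')=(x+x',\,y+y'-x'^*x), \qquad -(x,y)=(-x,y^*),
\end{equation}
and $U_\infty$ acts on $U$ by addition on the right. The elements $(0,s)$ are the elations with center $(\infty)$ and axis $[\infty]$. They are central in $U$. Here $s^*=-s$, so $s$ is zero or invertible.

The flag $(x,y)$ is opposite $0$ if and only if $y$ is invertible. The involutory collineation $\sigma$ given by $(a,b)\mapsto(-ab^{-1},b^{-1})$ and $[m,n]\mapsto[n^{-1}m,n^{-1}]$ interchanges $0$ and $\infty$, and it acts on the flags opposite both by
\begin{equation}\label{eq:sigma}
(x,y)^\sigma=(-xy^{-1},\,y^{-1}).
\end{equation}
Finally, for each $s=-s^*\neq0$, the first Moufang identity shows that
\[ \rho_s\colon (x,y)\mapsto(xs,\,-sys) \]
is an automorphism of $U$. Its inverse is $\rho_{s^{-1}}$.

\section{Moufang sets}

A \emph{Moufang set} is a set $X$ with $|X|\geq3$, with for each $f\in X$ a \emph{root group} of permutations fixing $f$ and sharply transitive on $X\setminus\{f\}$, such that the root groups permute each other by conjugation. It is determined by one root group $V$ and one suitable permutation $\tau$, and is then denoted by $\mouf(V,\tau)$; see \cite[Section 3]{CD}.

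\subsection{Moufang subsets of a plane}

\begin{definition}
A \emph{Moufang subset} of $\PP(A)$ is a set $X$ of at least three pairwise opposite flags such that, for every $f\in X$, the stabilizer $V_f$ of $X$ in $U_f$ is transitive on $X\setminus\{f\}$. It is \emph{degenerate} if the points of its flags are collinear or the lines of its flags are concurrent.
\end{definition}

Clearly $(X,(V_f)_{f\in X})$ is then a Moufang set. We always choose coordinates with $0,\infty\in X$, and we put
\[ V=X\setminus\{\infty\}, \qquad V'=X^\sigma\setminus\{\infty\}. \]
Transitivity at $\infty$ and at $0$ says precisely that $V$ and $V'$ are subgroups of $U$. These two conditions imply transitivity at every other flag, by conjugation. In particular, let $V\neq0$ be a subgroup of $U$ whose non-zero elements are opposite $0$ and are permuted by $\sigma$. Then $V\cup\{\infty\}$ is a Moufang subset, with Moufang set $\mouf(V,\sigma)$. We call such a subgroup \emph{$\sigma$-stable}.

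\subsection{Projective Moufang sets}

If all non-zero elements of a subset $N$ of $A$ or $R$ are invertible, we write $N^{-1}$ for the set consisting of $0$ and their inverses. The following argument goes back to Hua.

\begin{lemma}\label{le:hua}
Suppose that $1\in N$ and that $N$ and $N^{-1}$ are additive groups. Then $N^{-1}=N$, and $xx'x\in N$ for all $x,x'\in N$.
\end{lemma}
\begin{proof}
For $x\in N\setminus\{0,-1\}$ we have
\begin{equation}\label{eq:hua}
1-(x+1)^{-1}=(1+x^{-1})^{-1}.
\end{equation}
The left side is in $N^{-1}$, so $x^{-1}\in N$. The second claim is trivial if $xx'\in\{0,1\}$, and otherwise it follows from $xx'x=x-(x^{-1}+(x'^{-1}-x)^{-1})^{-1}$.
\end{proof}

An additive subgroup $J$ of $A$ with $1\in J=J^{-1}$ defines the \emph{projective Moufang set} $\mouf(J,\,b\mapsto-b^{-1})$.

\begin{proposition}\label{pr:deg}
Up to duality and choice of coordinates, the degenerate Moufang subsets are precisely the sets
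\[ \{\infty\}\cup\{((0,b),[g(b),b])\mid b\in J\}, \]
where $1\in J=J^{-1}$ is an additive subgroup of $A$ and $g\colon J\to A$ is additive with $g(b^{-1})=b^{-1}g(b)$ for $b\neq 0$. The Moufang set is the projective one over $J$. If $\ch A\neq2$, then $g=0$.
\end{proposition}
\begin{proof}
We may assume that the points of $X$ are on $[0]$ and include $(0,1)$. Since $V$ is a group, $X$ has the displayed form for an additive group $J$ and an additive map $g$. Then $X^\sigma$ has the same form, with $J^{-1}$ and $g'(b)=b\,g(b^{-1})$. So $X$ is a Moufang subset if and only if $J^{-1}$ is a group and $g'$ is additive. In that case $J^{-1}=J$ by Lemma~\ref{le:hua}.

If $\ch A\neq2$, then $g'(b/2)=g'(b)$, so $g'=0$ and $g=0$. If $\ch A=2$, we apply $g'$ to \eqref{eq:hua} with $x=b\neq 0,1$ and multiply on the left by $b+1$. This gives $b\,g(1)+g(b)=b\,g(1)+g'(b)$, so $g'=g$. The converse is now clear.
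\end{proof}

\subsection{Polar Moufang sets}

Let $B$ be a division subring of $A$ with an involution $*$, where we allow $*=1$ if $B$ is commutative. Then
\begin{equation}\label{eq:pol}
(a,b)\leftrightarrow[a^*,-b^*], \qquad (m)\leftrightarrow[m^*], \qquad (\infty)\leftrightarrow[\infty]
\end{equation}
is a polarity of $\PP(B)$. We embed $B$ in $R$ by $a\mapsto(a,a^*)$, which respects the involutions. The absolute flags other than $\infty$ then form the $\sigma$-stable group
\[ U(B,*)=\{(x,y)\in B\times B\mid x^*x+y+y^*=0\}. \]
If $B$ is an octonion algebra with standard involution $x\mapsto\ov x$, then $x^*=\eta(\ov x)$ for an automorphism $\eta$ with $\eta^2=1$. In the terminology of \cite{CD}, the polarity has type I if $\eta=1$ and type II if $\eta$ acts non-trivially on the center. Otherwise it has type III or IV, according as $\ch B\neq2$ or $\ch B=2$.

\section{The polarity of a Moufang subset}

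\subsection{Central elations}

For any set $X$ of pairwise opposite flags containing $0$ and $\infty$, we put $Z=\{s\mid(0,s)\in X\}$. The corresponding set for $X^\sigma$ is $Z^{-1}$. The next lemma is the computation of the $\mu$-map of a central elation.

\begin{lemma}\label{le:rho}
Suppose that $X$ is stabilized by $(0,s)$ for all $s\in Z$, and that $X^\sigma$ is stabilized by $(0,r)$ for all $r\in Z^{-1}$. Then $Z$ and $Z^{-1}$ are additive groups, and for each non-zero $s\in Z$, the map $\rho_s$ sends $X^\sigma\setminus\{\infty\}$ onto $X\setminus\{\infty\}$.
\end{lemma}
\begin{proof}
The first claim is obvious. Let $r=s^{-1}$. By symmetry, it suffices to show that $\rho_r(x_1,y_1)\in X^\sigma$ for all $(x_1,y_1)\in X\setminus\{0,\infty\}$. Put $(x,y)=(x_1,y_1)^\sigma$ and $p=y+r$, so that $(x,p)\in X^\sigma$. If $p$ is not invertible, then $(x,p)=0$, and $\rho_r(x_1,y_1)=\rho_r(0,-s)=(0,r)\in X^\sigma$.

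Otherwise, we apply $\sigma$ and add $(0,-s)$, to get $(-xp^{-1},p^{-1}-s)\in X$. The element $p^{-1}-s=-p^{-1}ys$ has inverse
\[ q=-r-ry^{-1}r=p-py^{-1}p. \]
Hence $((xp^{-1})q,\,q)\in X^\sigma$. By the second Moufang identity,
\[ (xp^{-1})q=x-(xy^{-1})p=-(xy^{-1})r=x_1r. \]
Adding $(0,r)$ gives $(x_1r,-ry_1r)\in X^\sigma$.
\end{proof}

\subsection{Recovering the polarity}

\begin{theorem}\label{th:main}
Let $X$ be a non-degenerate Moufang subset of a Moufang plane. The subplane generated by $X$ has a unique polarity for which every flag of $X$ is absolute. In suitable coordinates, the subplane is $\PP(B)$, the polarity is \eqref{eq:pol}, and $V=X\setminus\{\infty\}$ is a $\sigma$-stable subgroup of $U(B,*)$ whose first coordinates exhaust $B$.

If the characteristic is different from two, then $V=U(B,*)$, i.e.\@ $X$ is the set of all absolute flags of this polarity.
\end{theorem}
\begin{proof}
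Let $M$ and $M'$ be the additive groups formed by the first coordinates of $V$ and $V'$. Since $X$ is non-degenerate, $M$ contains an element $(a,c)$ with $a\neq0$ and one with $c\neq0$, and hence one with both. We take the intersection of the lines $[a]$ and $[c,0]$ as the new point $(1,-1)$ of the frame. Then $V$ contains an element $(1,y_0)$.

Taking commutators in \eqref{eq:add}, we find
\begin{equation}\label{eq:comm}
x^*x'-x'^*x\in Z, \quad\text{and in particular}\quad x-x^*\in Z, \qquad\text{for all }x,x'\in M.
\end{equation}
We first prove that the non-zero elements of $M$ are invertible and that
\begin{equation}\label{eq:M}
Z\subseteq M=M'=M^*=M^{-1}.
\end{equation}

\emph{Step 1: the case $\ch A\neq2$.}
We claim that $(x,-\frac12x^*x)\in V$ for every $x\in M$, and likewise for $V'$ and $M'$. Let $(x,y)\in V$ be non-zero.

Suppose that $Z$ contains some $s\neq0$. By Lemma~\ref{le:rho}, $V$ is stable under $\rho_{-s}\circ\rho_s^{-1}$, so it contains $(-x,y)$, and hence also $(x,y)+(-x,y)=(0,y-y^*)$. The group $Z$ is $2$-divisible because $s/2=(2s^{-1})^{-1}$. Subtracting $(0,\frac12(y-y^*))$ from $(x,y)$ proves the claim for $V$, and the same argument applies to $V'$.

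Suppose that $Z=0$. Then $V$ and $V'$ are abelian. Moreover, $x=x^*\neq0$ by \eqref{eq:comm}, so $x$ and $e=x^*x$ are invertible. The images under $\sigma$ of $(x,y)$ and $(-x,y^*)$ commute, which means that
\[ (y^{*-1}x^*)(xy^{*-1})=(y^{-1}x^*)(xy^{-1}). \]
By the first Moufang identity, this is equivalent to $y^*e^{-1}y^*=ye^{-1}y$. Substituting $y^*=-e-y$ gives $e+2y=0$. So all elements of $V$, and therefore of $V'$, have a symmetric second coordinate, and the claim follows.

For $x\neq0$, the flag $(x,-\frac12x^*x)$ is opposite $0$, so $x$ is invertible. Its image under $\sigma$ has first coordinate $2x^{*-1}$. The same holds for $M'$, so $M'=2(M^*)^{-1}$. Thus $M^{-1}$ is an additive group, and Lemma~\ref{le:hua} gives $M^{-1}=M$. In particular $M$ is $2$-divisible, and $M'=M^*$ contains $1$. Now $Z\subseteq M$ by Lemma~\ref{le:rho}, and $M^*=M$ by \eqref{eq:comm}. This proves \eqref{eq:M}.

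\emph{Step 2: the case $\ch A=2$.}
Adding $(x,y)$ to itself shows that $x^*x\in Z$ for all $x\in M$. So $1\in Z$, and since $\rho_1$ is the identity, Lemma~\ref{le:rho} gives $V'=V$. It follows that $Z^{-1}=Z$ and $MZ\subseteq M$. Hence $Z\subseteq M$, and $M^*=M$ by \eqref{eq:comm}.

Suppose that $M$ contains a non-zero element that is not invertible. Since $M^*=M$, we may take it to be $(a,0)$. Then $(a,a)\in Z$, so after multiplying by the inverse of this element we find $x=(1,0)\in M$. Let $(x,y)\in V$. As $x^*x=0$, we have $y=(b,b)$ with $b\neq0$. Applying $\sigma$ gives $(b^{-1},0)\in M$, so $y^{-1}\in Z$ by \eqref{eq:comm}, and $y\in Z$. But then $(x,0)\in V$, although this flag is not opposite $0$.

So every non-zero $x\in M$ is invertible, and $x^{*-1}=x(x^*x)^{-1}\in M$. This proves \eqref{eq:M}.

\emph{Step 3: $M$ is a ring.}
By Lemma~\ref{le:hua}, $M$ is closed under $(x,x')\mapsto xx'x$, and in particular under squaring. Let $(x,y)\in V$ with $x\neq0$. Then $xy^{-1}\in M'=M$, so $yx^{-1}\in M$, and $xy=x(yx^{-1})x\in M$. Thus
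\[ xy\in M\quad\text{for all }(x,y)\in V, \]
and in particular $y_0\in M$. We apply this to $(x,y)+(1,y_0)=(x+1,\,y+y_0-x)$. Since $xy$, $x^2$, $x$ and $y_0$ belong to $M$, we obtain
\begin{equation}\label{eq:y}
y+xy_0\in M\quad\text{for all }(x,y)\in V.
\end{equation}
Comparing \eqref{eq:y} for two elements of $V$ and for their sum gives $x'^*x\in M$ for all $x,x'\in M$. Therefore $M$ is a division subring of $R$, and \eqref{eq:y} shows that $V\subseteq M\times M$.

\emph{Step 4: the polarity.}
The first projection $R\to A$ maps $M$ isomorphically onto a division subring $B$. Since $M^*=M$, we have $M=\{(a,a^*)\mid a\in B\}$ for an involution $*$ of $B$. So $V$ is a subgroup of $U(B,*)$, and the flags of $X$ are absolute for \eqref{eq:pol}.

The subplane generated by $X$ contains $(0)$, $[1]$ and $(1)$, so it contains the frame. It also contains $[a]$ for all $a\in B$, so it is $\PP(B)$. Two polarities for which $X$ is absolute differ by a collineation that fixes the generators of this subplane; hence they coincide.

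If $\ch A=2$, we have seen that $V$ is $\sigma$-stable. If $\ch A\neq2$, then \eqref{eq:comm} and the $2$-divisibility of $Z$ show that $Z$ contains every skew element of $B$. Hence $V=U(B,*)$.
\end{proof}

\subsection{Rank one groups, descent and translations}

Our first consequence shows that the flags need not be given in advance. Recall that an \emph{abstract rank one group} is a group $G=\langle W_1,W_2\rangle$, with $W_1\neq W_2$ conjugate nilpotent subgroups, such that the conjugates of $W_1$ are the points, and induce the root groups, of a Moufang set; see \cite{Gr}.

\begin{corollary}
Let $G=\langle W_1,W_2\rangle$ be an abstract rank one group of collineations of a Moufang plane, fixing no point and no line. Suppose that $W_1$ lies in the unipotent radical of a flag $f_1$. Then the orbit of $f_1$ is a non-degenerate Moufang subset. In particular, $G$ stabilizes a subplane and centralizes a polarity of it.
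\end{corollary}
\begin{proof}
Take $f_1=\infty$. If $a=0$ for all elements of $W_1$, then $W_1$ fixes all lines through some point. The same holds for $W_2$, so $G$ fixes a line. Dually, we cannot have $c=0$ throughout. So $W_1$ contains an element with $a\neq0\neq c$, and $f_1$ is the only flag fixed by $W_1$.

In this way every conjugate of $W_1$ determines a flag. Some element of $G$ interchanges $W_1$ and $W_2$, and hence their flags. If these were not opposite, they would therefore share a point or a line, which would be fixed by $G$. By double transitivity, the orbit is a Moufang subset. It is non-degenerate since $G$ fixes no point or line, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{corollary}\label{co:desc}
Let $\Gamma$ be any group of collineations and dualities of a Moufang plane. Suppose that its fixed flags are pairwise opposite and form a set $X$ with $|X|\geq3$. Then $X$ is a Moufang subset. If $X$ is non-degenerate, then it is the set of all absolute flags of a polarity of a subplane, in every characteristic.
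\end{corollary}
\begin{proof}
For $f\in X$, the unique element of $U_f$ that maps one given flag of $X\setminus\{f\}$ to another commutes with $\Gamma$, so it stabilizes $X$. In the non-degenerate case, each element of $\Gamma$ agrees on the generators of the subplane with the identity or with the polarity of Theorem~\ref{th:main}. So it fixes all absolute flags.
\end{proof}

Next, we show that the central elations alone suffice. Let $X$ be a set of pairwise opposite flags. For $f=(p,\ell)\in X$, let $Z_f$ be the stabilizer of $X$ in the group of elations with center $p$ and axis $\ell$. We say that $X$ \emph{admits all translations} if, for every $f=(p,\ell)\in X$ and every line $\ell'\neq\ell$ through $p$, the group $Z_f$ is transitive on the flags of $X\setminus\{f\}$ whose point is on $\ell'$.

\begin{theorem}\label{th:trans}
If $X$ admits all translations and three of its points are collinear, then $X$ is a Moufang subset.
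\end{theorem}
\begin{proof}
A line joining the point of $f$ to another point of $X$ contains $|Z_f|+1$ points of $X$. So all groups $Z_f$ have the same order, which is at least $2$. Take any two flags of $X$ as $0$ and $\infty$, and let $X_0=X\setminus\{\infty\}$. The elements of $X_0$ with $a=0$ are the $(0,s)$ with $s\in Z$. Lemma~\ref{le:rho} applies to $X$. It also applies to every translate $X-u$ with $u\in X_0$, with the same group $Z$, because the elements $(0,s)$ are central in $U$.

Assume that $|Z|>2$, and let $W$ be the stabilizer of $X_0$ in $U$. Choose distinct non-zero $s,t\in Z$, and let $u=(x,y)\in X_0$. The automorphism $\varphi=\rho_s\circ\rho_t^{-1}$ preserves both $X_0$ and $X_0-u$. Hence $-u+\varphi(u)\in W$, and this element has first coordinate $(xt^{-1})(s-t)$. As $\rho_t\circ\rho_{s-t}^{-1}$ preserves $W$, some $w\in W$ has first coordinate $x$. Then $u-w\in X_0$ has first coordinate $0$, so it lies in $W$. Thus $X_0=W$. Since $\infty$ was arbitrary, $X$ is a Moufang subset.

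Assume now that $|Z|=2$, so that $\ch A=2$. We choose the frame with $Z=\{0,1\}$; then $X^\sigma=X$. There is nothing to prove if $|X|=3$, so let $u=(x,y)\in X_0$ with $a\neq0$. The non-trivial element of $Z_0$ is the conjugate of $(0,1)$ under $\sigma$, and it maps $u$ to a flag with first coordinate $x(1+y)^{-1}$. This is the third flag on the line joining the points of $0$ and $u$. Computing the same flag in $X-u$ and translating back, we get
\[ x(1+y)^{-1}=x(1+y^*)^{-1}+x=x(1+y^{*-1})^{-1}. \]
Hence $bd=1$. The same holds for $u+(0,1)$, so $ca=b+d=1$ and $b^2+b=1$. Applying this to the translates of $X$, we find that $(c+c')(a+a')=1$ for any two flags of $X_0$ with $a\neq a'$.

Without changing $Z$, we may choose the frame so that $x=1$ occurs. If $a\neq0,1$ occurs, then $(a^{-1}+1)(a+1)=1$, so $c=a+1$. Two distinct such values satisfy $(a+a')^2=1$, i.e.\@ $a'=a+1$. Therefore $|X_0|\leq8$. On the other hand, the flag $(1,y)$ lies in $U(\mathbb F_4,*)$, where $\mathbb F_4=\mathbb F_2(b)$ and $*\neq1$. From this flag and $0$, the maps $\sigma$ and $(0,1)$ produce all eight elements of $U(\mathbb F_4,*)$. So $X_0=U(\mathbb F_4,*)$.
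\end{proof}

\section{Description of the Moufang sets in characteristic two}

From now on $\ch B=2$. By Theorem~\ref{th:main}, it remains to determine the $\sigma$-stable subgroups $V$ of $U(B,*)$ whose first coordinates exhaust $B$. We fix an element $(1,y_0)\in V$, so that $y_0+y_0^*=1$, and we call such a group $V$ \emph{admissible}. Every admissible group gives a non-degenerate Moufang subset. By \eqref{eq:comm} and Lemma~\ref{le:rho}, the group $Z$ contains all \emph{traces} $x+x^*$, and $V$ is stable under $\rho_s$ for $0\neq s\in Z$.

\subsection{General method}\label{ss:gen}

Let $B$ be a quaternion or octonion division algebra with center $k$, norm $N$ and trace $T$, and suppose that $T(y_0)=1$. The field $k$ is infinite, $K=k(y_0)$ is a separable quadratic extension, and $B=K\oplus P$ with $P=K^\perp$. We regard $P$ as a $K$-vector space by left multiplication; we have $v\alpha=\ov\alpha v$ and $\ov v=v$ for $v\in P$ and $\alpha\in K$. For $v,w\in P$, write
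\[ vw=h(v,w)+v\times w \quad\text{with } h(v,w)\in K,\ v\times w\in P. \]
The following facts are standard, and can be read off from the Cayley--Dickson construction. The form $h$ is hermitian and linear in its first argument, with $h(v,v)=N(v)$. The product $\times$ is alternating and antilinear in each argument, and it is zero if $B$ is a quaternion algebra. Moreover,
\begin{equation}\label{eq:cross}
h(u,v\times w)\text{ is alternating}, \qquad u\times(v\times w)=h(w,u)v+h(v,u)w.
\end{equation}

\begin{lemma}\label{le:inv}
If $*$ is non-trivial on the center of $B$, then $V=U(B,*)$. If $B$ is an octonion algebra and $*$ is trivial on its center, then $*$ is the standard involution.
\end{lemma}
\begin{proof}
In the first case there is a central $\zeta$ with $\zeta+\zeta^*=1$. Every symmetric element $s$ is then the trace of $\zeta s$, so it lies in $Z$.

In the second case, write $x^*=\eta(\ov x)$. Then $\eta(y_0)=y_0+\lambda$ with $\lambda=1+T(y_0)$. Comparing norms gives $\lambda(\lambda+T(y_0))=0$, so $\lambda=0$. Hence $\eta$ fixes $K$ elementwise and preserves $h$. For $v\in P$, the element $w=v+\eta(v)$ is fixed by $\eta$, so $N(w)=h(v,w)+h(\eta(v),w)=0$. Thus $\eta=1$.
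\end{proof}

We now let $*$ be the standard involution, and we turn the problem into a linear one. The set $\cJ=P\times P$ is a $K$-vector space under
\[ (v,w)+(v',w')=(v+v',\,w+w'+v\times v'), \qquad \lambda(v,w)=(\lambda v,\,\ov\lambda^2w). \]
By \eqref{eq:add}, the map
\[ \pi\colon U(B,*)\to K\times\cJ\colon(\alpha+v,\ \gamma+\ov\alpha v+w)\mapsto(\alpha,(v,w)) \]
is a surjective homomorphism with kernel $\{(0,t)\mid t\in k\}$. It transforms $\rho_t$, for $t\in k^\times$, into multiplication by $t$. For $S=(v,w)$ and $S'=(v',w')$ in $\cJ$, we define
\[ S^\natural=(w,\,h(v,w)v), \qquad S\times S'=(S+S')^\natural+S^\natural+S'^\natural. \]
Expanding with \eqref{eq:cross}, we get
\begin{equation}\label{eq:SS}
S\times S'=(v\times v',\ h(v,w')v+h(v',w)v'+w\times w').
\end{equation}

\begin{proposition}\label{pr:lin}
The admissible groups are precisely the groups $\pi^{-1}(K\times\cS)$, where $\cS$ is a $K$-subspace of $\cJ$ which is closed under $\natural$ and whose first coordinates exhaust $P$.
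\end{proposition}
\begin{proof}
An admissible group contains $\ker\pi$ and is stable under the maps $\rho_t$, so it is the preimage of a $k$-subspace. Such a preimage is $\sigma$-stable if and only if it is stable under
\[ \Phi\colon(x,y)\mapsto(xy,\,N(y)y), \]
because $\Phi(u)=\rho_{N(y)}((-u)^\sigma)$ for $u=(x,y)\neq0$. The images of $(1,y_0)$ and $\Phi(1,y_0)$ under $\pi$ span $K\times0$. Hence we only have to consider groups $\pi^{-1}(K\times\cS)$ with $\cS$ a $k$-subspace.

Let $x=\alpha+v$ and $y=\gamma+\ov\alpha v+w$. Put $S=(v,w)$, $n=h(v,w)$ and $\beta=\gamma+N(v)$. The condition $(x,y)\in U(B,*)$ reads $T(\beta)=N(\alpha)+N(v)$. We claim that the $\cJ$-component of $\pi\Phi(x,y)$ is
\begin{equation}\label{eq:Phi}
\beta S+\alpha S^\natural+S\times S^\natural.
\end{equation}
Indeed, $xy=\alpha_1+v_1$ with
\[ \alpha_1=\alpha\beta+n, \qquad v_1=\beta v+\alpha w+v\times w, \]
and $N(y)=N(\beta)+N(w)+\ov\alpha n+\alpha\ov n$. The component in question is $(v_1,w_1)$, where
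\begin{align*}
w_1&=N(y)(\ov\alpha v+w)+\ov{\alpha_1}v_1\\
&=\bigl(\ov\alpha N(w)+\ov\alpha^2n+\ov n\ov\beta+\ov nN(v)\bigr)v
+\bigl(\ov\beta^2+\ov\beta N(v)+N(w)+\ov\alpha n\bigr)w\\
&\qquad+(\ov\alpha\ov\beta+\ov n)\,v\times w.
\end{align*}
On the other hand, by \eqref{eq:SS} the three terms of \eqref{eq:Phi} are
\[ (\beta v,\ov\beta^2w), \qquad (\alpha w,\ov\alpha^2nv), \qquad (v\times w,\ \ov nN(v)v+N(w)w+\ov n\,v\times w). \]
Adding them in $\cJ$ contributes the additional terms
\[ \ov\alpha\ov\beta\,v\times w+\ov\beta(\ov nv+N(v)w)+\ov\alpha(N(w)v+nw) \]
to the second coordinate. This proves the claim.

If $\cS$ is a $K$-subspace closed under $\natural$, then it contains \eqref{eq:Phi} for all $S\in\cS$. Conversely, suppose that $\cS$ always contains \eqref{eq:Phi}. Take $\alpha=t\in k$ and $\beta=(t^2+N(v))y_0$. Then \eqref{eq:Phi} is a polynomial in $t$ in which $t^2$ and $t$ have coefficients $y_0S$ and $S^\natural$. As $k$ is infinite, both belong to $\cS$.
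\end{proof}

We will write $Y=\{s\in P\mid(0,s)\in\cS\}$, so that $Z=k\oplus Y$. Notice that $\lambda^2Y\subseteq Y$ for all $\lambda\in K$.

\subsection{Associative coordinates -- Moufang sets of hermitian type}

\begin{theorem}\label{th:herm}
Let $B$ be associative. The admissible groups are precisely the groups
\[ V=\{(x,y)\in B\times B\mid y\in x^*y_0x+Z\}, \]
where $Z$ is an additive group of symmetric elements that contains all traces and satisfies $\lambda^*Z\lambda\subseteq Z$ for all $\lambda\in B$.
\end{theorem}
These are the hermitian Moufang sets of the pseudoquadratic form $x\mapsto x^*y_0x$ with respect to the involutory set $(B,Z,*)$; see \cite[Chapter 11]{TW}.
\begin{proof}
For $\lambda\in B$, put $(x,y)\lambda=(x\lambda,\lambda^*y\lambda)$. The elements $u(\lambda+\mu)$ and $u\lambda+u\mu$ differ by $(0,t)$, where $t$ is the trace of $\lambda^*y\mu$. It follows that each displayed set is a group stable under $B$. It is $\sigma$-stable because $u^\sigma=(-u)y^{-1}$.

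Conversely, let $V$ be admissible. By the same remark, $\{\lambda\in B\mid V\lambda\subseteq V\}$ is a subring, and it contains the subring $C$ generated by $Z$. If $C=B$, then $V$ has the required form. So we assume that $C\neq B$, and we use a familiar argument of Herstein on Lie ideals.

For $s\in Z$ and $x\in B$, the commutator $[s,x]=(sx+x^*s)+(x+x^*)s$ lies in $C$. Hence $[C,B]\subseteq C$. Now $[s,s']x=[s,s'x]+s'[s,x]\in C$ for all $s,s'\in C$ and $x\in B$, so $C$ is commutative. If $t$ is a trace, then so are $x^*tx$ and $x^*x=x^*(y_0+y_0^*)x$. Thus $x^*[t,x]\in C$. If $[t,x]\neq0$, then $x^*$ is a quotient of elements of $C$, so $x^*$ and therefore $x$ commute with $t$, which is absurd. We conclude that $x+x^*$ and $x^*x$ are central for all $x$.

If $*$ is non-trivial on the center, we are done by Lemma~\ref{le:inv}. Otherwise $B$ is a quadratic algebra over its center, and $y_0$ is not central. So $B$ is a quaternion algebra with its standard involution, and Proposition~\ref{pr:lin} applies. If $0\neq s\in Y$, then $s$ and $y_0^2s$ are elements of $Z$ that do not commute. Hence $Y=0$. Now let $S=(v,\beta v)\in\cS$ with $v\neq0$. Then
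\[ S^\natural+\beta S=(0,\ \ov\beta\,N(\beta+v)\,v), \]
so $\beta=0$. Thus $\cS=P\times0$. Since $\ov xy_0x\equiv N(x)y_0+\ov\alpha v \pmod k$ for $x=\alpha+v$, this is the required form with $Z=k$.
\end{proof}

\subsection{Octonion coordinates -- three families}

By Lemma~\ref{le:inv}, either $X$ is the Moufang set of a polarity of type II, or $*$ is the standard involution. We assume the latter, so $\dim_KP=3$.

Let $L$ be a cubic \'etale $k$-algebra, and let $\theta\in L^\times$ and $\nu\in K^\times$ satisfy $N_{L/k}(\theta)=N(\nu)$. Put $E=L\otimes_kK$, and let $\iota$ be the automorphism of $E$ induced by conjugation on $K$. We write $T_E$, $N_E$ and $\#$ for the trace, norm and adjoint of $E$ over $K$, so that $pp^\#=N_E(p)$. In this subsection, products of elements of $E$ are taken in $E$. We define
\begin{equation}\label{eq:model}
h(p,q)=T_E(\theta pq^\iota), \qquad p^\flat=\ov\nu\,\theta^{-1}(p^\iota)^\#, \qquad p\times q=(p+q)^\flat+p^\flat+q^\flat.
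\end{equation}
This is the usual way to make a hermitian cubic norm structure out of a cubic algebra; compare \cite{DM}. After splitting $L$, we have
\[ h(p,q)=\textstyle\sum_i\theta_ip_i\ov{q_i}, \qquad (p^\flat)_1=\ov\nu\,\theta_1^{-1}\,\ov{p_2}\,\ov{p_3}, \qquad \theta_1\theta_2\theta_3=\nu\ov\nu, \]
with the other coordinates of $p^\flat$ obtained cyclically. Since the characteristic is two, these formulas give $h(p,q\times r)=\nu\det(p,q,r)$ and the second identity in \eqref{eq:cross}. They also give
\begin{equation}\label{eq:adj}
(p^\flat)^\flat=h(p,p^\flat)p, \qquad h(p,s)p+p^\flat\times s=\theta p^2s^\iota.
\end{equation}

\begin{definition}
A \emph{cubic structure} on $P$ is a triple $(L,\theta,\nu)$ as above, together with a $K$-linear identification $P=E$ under which $h$ and $\times$ are given by \eqref{eq:model}. For an additive subgroup $Y$ of $E$, we put
\[ V(L,\theta,\nu,Y)=\bigl\{(\alpha+p,\ \gamma+\ov\alpha p+p^\flat+s)\bigm|\alpha,\gamma\in K,\ p\in E,\ s\in Y,\ T(\gamma)=N(\alpha+p)\bigr\}. \]
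\end{definition}

\begin{theorem}\label{th:oct}
Let $B$ be an octonion division algebra of characteristic two with its standard involution. The admissible groups are precisely the groups $V(L,\theta,\nu,Y)$, where $(L,\theta,\nu)$ is a cubic structure on $P$ and one of the following holds:
\begin{compactenum}[\rm (a)]
\item $Y=0$;
\item $0\neq Y\subseteq Ke$ for an idempotent $e\in L$ with $\dim_kLe=1$, and $\theta\lambda^2s^\iota\in Y$ for all $\lambda\in K$ and $s\in Y$;
\item $Y$ is the $F$-span of the squares of $E$, for a field $F$ with $k^2\subseteq F\subseteq k$, and $\theta,\nu\in Y$.
\end{compactenum}
\end{theorem}
\begin{proof}
Let $\cS$ be as in Proposition~\ref{pr:lin}.

\emph{Step 1: construction of $L$.}
Choose a $K$-linear section $p\mapsto(p,\psi(p))$ of the projection $\cS\to P$. Then $\psi$ is a quadratic map over $k$ with polarization $\times$. If $p$ and $q$ are independent over $K$, then $p\times q$ is orthogonal to both, and \eqref{eq:cross} gives
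\begin{equation}\label{eq:gram}
N(p\times q)=N(p)N(q)+N(h(p,q)).
\end{equation}
This is a Gram determinant of the anisotropic form $h$, so it is non-zero, and $p,q,p\times q$ is a basis of $P$. It follows that $\psi(p)\in Kp$ cannot hold for all $p$, so the polynomial map $p\times\psi(p)$ is non-zero. The cubic map $h(p,\psi(p))$ is non-zero as well, since its full polarization is $h(p,q\times r)$. As $k$ is infinite, we find $S=(v,w)\in\cS$ with $v,w$ independent and $\nu:=h(v,w)\neq0$.

Let
\begin{equation}\label{eq:L}
L=k[t]\big/\bigl(t^3+N(v)t^2+N(w)t+N(\nu)\bigr),
\end{equation}
and let $\theta$ be the class of $t$. The discriminant of this polynomial is $(N(v)N(w)+N(\nu))^2=N(v\times w)^2\neq0$. So $L$ is \'etale, and $N_{L/k}(\theta)=N(\nu)$. In $E$, the elements $1$ and $1^\flat=\ov\nu\theta^{-1}$ satisfy
\[ h(1,1)=N(v), \qquad h(1,1^\flat)=\nu, \qquad h(1^\flat,1^\flat)=N(w). \]
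Thus they have the same Gram matrix as $v$ and $w$. By \eqref{eq:cross}, this matrix determines $h$ and $\times$ on the basis $v,w,v\times w$, and the same is true in $E$. Hence we obtain a cubic structure on $P$ with $v=1$ and $w=1^\flat$.

The graph $\cS_0=\{(p,p^\flat)\mid p\in E\}$ is a $3$-dimensional $K$-subspace of $\cJ$, and it is closed under $\natural$ by \eqref{eq:adj}. It contains $S$, $S^\natural$ and $S\times S^\natural$. These elements are independent, because their first coordinates are $v$, $w$ and $v\times w$, and they lie in $\cS$. So $\cS_0\subseteq\cS$, and
\begin{equation}\label{eq:S}
\cS=\{(p,p^\flat+s)\mid p\in E,\ s\in Y\}.
\end{equation}

\emph{Step 2: the conditions on $Y$.}
Now take any cubic structure and any additive group $Y$. The element $(p,p^\flat+s)^\natural$ lies in the set \eqref{eq:S} if and only if $(p^\flat+s)^\flat+h(p,p^\flat+s)p\in Y$. By \eqref{eq:adj}, this expression equals $s^\flat+\theta p^2s^\iota$. So \eqref{eq:S} is closed under $\natural$ if and only if
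\begin{equation}\label{eq:Y}
s^\flat\in Y\quad\text{and}\quad\theta p^2s^\iota\in Y\qquad\text{for all }s\in Y,\ p\in E.
\end{equation}
Applying the second condition twice shows that $Y$ is a module over the ring $E^2$ of squares. In particular, \eqref{eq:S} is then a $K$-subspace. Therefore $V(L,\theta,\nu,Y)$ is admissible if and only if \eqref{eq:Y} holds.

This is clear in the cases (a) and (b), where $s^\flat=0$. In case (c), $Y$ is an $\iota$-stable ring containing $\theta^{-1}=\theta\cdot\theta^{-2}$ and $\ov\nu$. It is closed under $\#$, because $\#$ and its polarization commute with squaring. So \eqref{eq:Y} holds here too.

\emph{Step 3: the three cases.}
Suppose that $Y$ satisfies \eqref{eq:Y}. The algebra $E$ is a product of fields, and $E^2$ contains its idempotents. So the ideal generated by $Y$ is $Ee$ for an idempotent $e$, and it is generated by a single element $s_0\in Y$. By \eqref{eq:Y} we have $e^\iota=e$, so $e\in L$. If $\dim_KEe=2$, then $s_0^\flat$ is a non-zero element of $E(1-e)$, which is impossible. The dimensions $0$ and $1$ give (a) and (b).

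There remains the case where $s_0$ is invertible. We change the identification $P=E$ by multiplication with $s_0$. This replaces $\theta$ and $\nu$ by $\theta s_0s_0^\iota$ and $\nu N_E(s_0)$, and it does not change the map $\flat$ on $P$. So we may assume that $1\in Y$, and then $\theta\in Y$.

By \eqref{eq:Y}, we have $\nu s^\#=\theta(s^\flat)^\iota\in Y$ for all $s\in Y$. Polarizing with $1$ gives
\begin{equation}\label{eq:tr}
\nu(T_E(s)+s)\in Y\qquad\text{for all }s\in Y.
\end{equation}
The element $s_1=\nu(T_E(s)+s)$ has trace zero, so $\nu s_1\in Y$ by \eqref{eq:tr}. Applying \eqref{eq:tr} to $p^2s_1$ then yields $\nu T_E(p^2s_1)\in Y$. If $T_E(p)=0$, this element equals $\nu^2T_E(p^2s)$, so $T_E(p^2s)\in Y$.

The trace form is non-degenerate, so the elements of trace zero generate the unit ideal. Hence $1=\sum p_i^2q_i^2$ with $T_E(p_i)=0$. Applying the above to the elements $q_i^2s$, we conclude that $T_E(Y)$ is contained in $K'=Y\cap K$. If $(b_j)$ and $(b'_j)$ are dual bases for the trace form, then so are their squares, and $s=\sum T_E(b_j^2s)\,b_j'^2$. Therefore $Y$ is the $K'$-span of $E^2$.

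Let $\lambda,\mu\in K'$. Polarizing $\nu s^\#$ at $\lambda$ and $\mu p_i^2$ gives $\nu\lambda\mu p_i^2\in Y$, and hence $\nu\lambda\mu\in K'$. In particular $\nu\in K'$, and $\lambda\mu=\nu^{-2}\cdot\nu(\nu\lambda\mu)\in K'$. So $K'$ is a field between $K^2$ and $K$, and $Y$ is a ring. It contains $\theta^{-1}$, so it is $\iota$-stable by \eqref{eq:Y}. Thus $K'$ is stable under conjugation, and $K'=F+Fy_0^2$ with $F=K'\cap k$. This is case (c).
\end{proof}

\subsection{The three families -- Moufang sets of types $D_4$, $C_4$ and $F_4$}

We use the following result of \cite{DV}, which holds in every characteristic. The linear collineations of $\PP(B)$ commuting with the standard polarity form a simple $k$-group $\mathbf G$ of type $F^{21}_{4,1}$. The stabilizer of $\infty$ is a minimal parabolic $k$-subgroup with Levi factor of type $B_3$, and its unipotent radical $\mathbf U$ is the algebraic group defined by the equation of $U(B,*)$.

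\begin{theorem}\label{th:type}
Let $V=V(L,\theta,\nu,Y)$ be as in Theorem~\textup{\ref{th:oct}}, and let $\mathbf H$ be the Zariski closure of $\langle V,V^\sigma\rangle$ in $\mathbf G$, where $V^\sigma$ is the conjugate of $V$ under $\sigma$. Then:
\begin{compactenum}[\rm (i)]
\item $\mathbf H$ is a simple $k$-group of $k$-rank one, of absolute type $D_4$, $C_4$ or $F_4$ in the cases \textup{(a)}, \textup{(b)} and \textup{(c)}, respectively;
\item $\mouf(V,\sigma)$ is contained in the Moufang set of $\mathbf H$, with equality if and only if $Y$ is a $K$-subspace;
\item in case \textup{(a)}, the Galois group acts on the outer nodes of the Dynkin diagram as it acts on the primitive idempotents of $L\otimes_kk_s$, where $k_s$ is the separable closure. In particular, $\mouf(V,\sigma)$ is of type $^3\!D_{4,1}^9$ if $L$ is a cyclic field extension, and of type $^6\!D_{4,1}^9$ if $L$ is a non-Galois field extension.
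\end{compactenum}
\end{theorem}
\begin{proof}
The group $Y$ is a vector space over the infinite field $K^2$, so it is Zariski dense in its span $KY$, which is $0$, $Ke$ or $E$. The closure $\mathbf V$ of $V$ is therefore the connected subgroup of $\mathbf U$ with $k$-points $V(L,\theta,\nu,KY)$, and $\mathbf H=\langle\mathbf V,\mathbf V^\sigma\rangle$. We determine $\mathbf V$ over $k_s$.

The elements $\tau\in E$ with $\tau\tau^\iota=N_E(\tau)=1$ define a $2$-dimensional torus $\mathbf T_0$. Multiplication by $\tau$ preserves $h$ and $\flat$, so $\mathbf T_0$ acts on $B$ by automorphisms fixing $K$. It has six distinct weights $\pm\chi_i$ on $E$, with $\chi_1+\chi_2+\chi_3=0$. The weight spaces of $\pm\chi_i$ span $Ee_i$, where $e_1,e_2,e_3$ are the primitive idempotents of $L\otimes k_s$. Let $\mathbf T_1$ be the product of $\mathbf T_0$ and the split torus $\{\rho_t\}$, and let $\mathbf T$ be a maximal torus containing $\mathbf T_1$.

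In the usual notation for $F_4$, the roots of $\mathbf U$ are the eight short roots $\frac12(\eps_0\pm\eps_1\pm\eps_2\pm\eps_3)$, on which $\rho_t$ has weight $1$, and the seven roots $\eps_0$ and $\eps_0\pm\eps_i$, on which it has weight $2$. The last seven make up the subgroup $x=0$, so they have distinct restrictions to $\mathbf T_0$. Every root of the Levi factor is a difference of two of them. Hence no root vanishes on $\mathbf T_1$, and $\mathbf T$ is the centralizer of $\mathbf T_1$. In particular, $\mathbf T$ is defined over $k$. It is normalized by $\sigma$, which centralizes $\mathbf T_0$ and inverts the $\rho_t$.

In characteristic two, commutators of short root elements lie in short root groups. So the commutator group $\{(0,t)\mid t\in k_s\}$ of $\mathbf U$ is the root group of $\eps_0$, and $\eps_0$ is trivial on $\mathbf T_0$. After renumbering, the root groups of $\eps_0\pm\eps_i$ then generate $\{(0,s)\mid s\in Ee_i\}$.

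Let $p$ be a weight vector of $\mathbf T_0$ in $E$, of weight $\chi$. Then $N(p)=0$ and $p^\flat=0$, since $2\chi$ is neither zero nor a weight. So $\mathbf V$ contains $\{(tp,0)\mid t\in k_s\}$. This is a root group, because no other weight of $\mathbf T_1$ on $\mathbf U$ is proportional to its weight. The remaining two root groups of weight $1$ lie in the centralizer $\{(\alpha,\gamma)\}$ of $\mathbf T_0$ in $\mathbf U$, which is also contained in $\mathbf V$. Hence $\mathbf V$ is the product of the nine short root groups of $\mathbf U$ and the long root groups of those $\eps_0\pm\eps_i$ for which $e_i\in KY\otimes k_s$.

By the commutator relations of $F_4$ in characteristic two (see for instance \cite[Section 3]{CD2}), the short root groups generate a simple subgroup of type $D_4$. Adding the long roots $\pm\eps_0\pm\eps_1$ and $\pm\eps_2\pm\eps_3$ gives a subgroup of type $C_4$. The short roots of weight $\pm1$ generate all short roots under reflections. So $\mathbf H$ is the first of these subgroups in case (a), the second in case (b) (with $e=e_1$), and $\mathbf G$ in case (c). In each case $\mathbf V$ is the unipotent radical of a proper parabolic $k$-subgroup of $\mathbf H$, and the $k$-rank of $\mathbf H$ is at most that of $\mathbf G$. This proves (i) and (ii).

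In case (a), the Levi factor of this parabolic subgroup has roots $\pm\eps_1,\pm\eps_2,\pm\eps_3$, and these three pairs correspond to the outer nodes. The Galois group permutes them as it permutes the spaces $Ee_i$. This proves (iii).
\end{proof}

\begin{example}\label{ex:tri}
Let $k_1=\mathbb F_2(\theta_1,\theta_2)$ be a rational function field, and put $\theta_3=(\theta_1\theta_2)^{-1}$. Let $k$ be the fixed field of the cyclic group of order $3$, or of the symmetric group of degree $3$, permuting the $\theta_i$. Take
\[ K=k\otimes\mathbb F_4, \qquad L=k(\theta_1), \qquad \theta=\theta_1, \qquad \nu=1. \]
Define a product on $B=K\oplus E$ by \eqref{eq:model} and the rules of section~\ref{ss:gen}. Over $k_1$, this algebra is obtained from $k_1\otimes\mathbb F_4$ by doubling twice, with parameters $\theta_1$ and $\theta_2$. So $B$ is an octonion algebra. Its norm is anisotropic even over $\mathbb F_2((\theta_1))((\theta_2))$, so $B$ is division.

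The plane $\PP(B)$ therefore contains the Moufang subset with root group
\[ \bigl\{(\alpha+p,\ \gamma+\ov\alpha p+p^\flat)\bigm|T(\gamma)=N(\alpha+p)\bigr\}, \]
and with addition and permutation given by \eqref{eq:add} and \eqref{eq:sigma}. It is of type $^3\!D_{4,1}^9$ for the first choice of $k$, and of type $^6\!D_{4,1}^9$ for the second. It generates the plane, but it is not the set of all absolute flags of its polarity. So the last assertion of Theorem~\ref{th:main} fails in characteristic two. By Corollary~\ref{co:desc}, this subset is not the set of fixed flags of any group of collineations and dualities.
\end{example}

\begin{remark}
The proof of Theorem~\ref{th:oct} shows that every pair of $K$-independent elements $v,w\in P$ with $h(v,w)\neq0$ defines a cubic structure, with $L$ given by \eqref{eq:L}. Hence every octonion plane of characteristic two contains Moufang sets of absolute type $D_4$ inside its Moufang set of type $F_4$. In case (c) with $F=k$, we recover that Moufang set of type $F_4$ itself. Our list is exhaustive, but different parameters can describe the same Moufang subset.
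\end{remark}

\end{document}
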